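\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\rd}{{\rm d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ker}{Ker}

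\title[Finite determinacy of free families]{Finite determinacy of families of holomorphic embeddings by the Frobenius theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang proved that a family of free compact submanifolds with separating normal bundles is determined, up to equivalence of germs, by its infinitesimal neighborhoods of some finite order. His proof rests on Morimoto's version of Cartan's equivalence method, and through it on the Cartan--K\"ahler theorem. We give a short proof from the Frobenius theorem and Grauert's theorem on direct images. It does not use the separating condition, so it answers the family version of Nirenberg--Spencer's question for all free families. We also show that a companion statement on first-order neighborhoods needs an additional hypothesis.
\end{abstract}

\maketitle

\noindent {\sc Keywords.} infinitesimal neighborhood, free submanifold, finite determinacy, Frobenius theorem

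\noindent {\sc MSC2020 Classification.} 32C22, 32G10, 58A30

\section{Introduction}

Everything in this paper is complex-analytic, and compact submanifolds are taken to be connected. If $A$ is a closed submanifold of a complex manifold $X$ with ideal sheaf $\sI$, then $(A/X)_k$ stands for the subspace defined by $\sI^{k+1}$, $(A/X)_{\sO}$ for the germ of $X$ along $A$, and $N_{A/X}$ for the normal bundle.

Nirenberg and Spencer \cite{NS} asked whether $(A/X)_{\sO}$ can be recovered from $(A/X)_\ell$ for some finite $\ell$, when $A$ is compact and $N_{A/X}$ is positive. Griffiths \cite{Gr} proved this under strong positivity assumptions. Hirschowitz \cite{Hir}, working on the formal version of the problem, replaced positivity by conditions on the deformations of $A$. If $A$ is only assumed to move freely, the answer is negative (Example 5.7 of \cite{Hw21}). This led Hwang to pose the question for families, in the following terms (Definition 2.1 and Remark 2.3 of \cite{Hw21}; we use the numbering of the arXiv version).

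\begin{definition}\label{d.free}
Let $\sK$ be a connected open subset of the smooth locus of the Douady space of $X$, whose members $A_t$, $t\in\sK$, are compact submanifolds. Let
$$\sK \stackrel{\rho}{\longleftarrow} \sU=\{(t,x)\in\sK\times X : x\in A_t\} \stackrel{\mu}{\longrightarrow} X$$
be the universal family, so that $\rho$ is a proper submersion with connected fibers. The family $\sK$ is {\em free} if $\mu$ is a submersion. We put $\sU_k=(\sU/\sK\times X)_k$. Its fiber over $t$ is $(A_t/X)_k$.
\end{definition}

\begin{definition}\label{d.iso}
Let $\sK$ and $\wt\sK$ be free families in $X$ and $\wt X$. An {\em iso-equivalence of order $\ell$} is a pair $(f,F)$, where $f:\sW\to\wt\sW$ is a biholomorphic map between nonempty connected open subsets of $\sK$ and $\wt\sK$, and $F:\sU_\ell|_{\sW}\to\wt\sU_\ell|_{\wt\sW}$ is an isomorphism covering $f$. The families are {\em germ-equivalent} if $(A/X)_{\sO}\cong(\wt A/\wt X)_{\sO}$ for some members $A$ and $\wt A$.
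\end{definition}

\begin{question}\label{q.family}
Given a free family $\sK$, can one find $\ell$ such that every free family admitting an iso-equivalence of order $\ell$ with $\sK$ is germ-equivalent to $\sK$?
\end{question}

The main theorem of \cite{Hw21} (Theorem 1.7, stated precisely as Theorem 7.1) gives a positive answer when the normal bundles are {\em separating}. This means that distinct points $x\in A$ give distinct subspaces $H^0(A,N_{A/X}\otimes\fm_x)$ of $H^0(A,N_{A/X})$. We prove the following statement, which contains that theorem and has no separating condition.

\begin{theorem}\label{t.main}
For every free family $\sK$, there are a positive integer $\ell$ and a dense subset $\sK'\subset\sK$ with the following property. Let $(f,F)$ be an iso-equivalence of order $\ell$, defined over $\sW\subset\sK$, to any free family $\wt\sK$ in any manifold $\wt X$. Then for every $t\in\sW\cap\sK'$, the isomorphism $A_t\to\wt A_{f(t)}$ given by $F$ extends to a biholomorphic map
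$$(A_t/X)_{\sO}\cong(\wt A_{f(t)}/\wt X)_{\sO}.$$
In particular, $\sK$ and $\wt\sK$ are germ-equivalent.
\end{theorem}

The proof in \cite{Hw21} lifts the given isomorphisms to $\sU$ by a result of \cite{Hir}, and regards the two fibrations of $\sU$ as a G-structure. Morimoto's algorithm \cite{Mor} prolongs and reduces this structure until it is involutive, and the Cartan--K\"ahler theorem gives an equivalence near one point. A result of \cite{Hw19} then continues this equivalence along $A$, the separating condition being needed to exclude monodromy. Later, Hong and Hwang \cite{HH} developed a generalized Tanaka prolongation to prove the convergence of formal equivalences, for bracket-generating families satisfying two nondegeneracy conditions.

None of these results is used here. Beyond elementary complex geometry, we need only the Frobenius theorem and Grauert's theorem on direct images. The idea is to differentiate the given isomorphisms $\phi_t:(A_t/X)_\ell\to(\wt A_{f(t)}/\wt X)_\ell$ with respect to $t$. The derivatives $(\rd\phi_t)^{-1}\partial\phi_t/\partial t_i$ are sections of $T_X$ on $(A_t/X)_{\ell-1}$, so we are led to a linear problem that involves $X$ alone. We show that on a suitable submanifold $Z\subset\sK\times X$ containing $\sU$, such sections can be approximated by convergent ones, and that convergent ones are determined by a finite jet along $\sU$. The approximations define a distribution on $Z$. It is integrable to high order along $\sU$, hence integrable. Its space of leaves is $\wt X$, and $X$ embeds in $Z$ as a transversal. The construction takes place along the whole of $A$, so no monodromy arises. As in \cite{Hw21}, we obtain no explicit value of $\ell$.

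Several ingredients are adapted from other work. Differentiating a family of jets in this way is Spencer's nonlinear operator, and turning a linear system of finite type into a flat connection is classical (see \cite{KS}). The bracket-generating condition was brought into this subject in \cite{HH}. Proposition \ref{p.finite} is an analogue for formal sections of a finiteness theorem of Koll\'ar for homogeneous spaces (Theorem 2 of \cite{Ko}), whose proof by chains of subvarieties follows Nadel \cite{Na}. Our way of propagating jets along chains is modeled on the iterated Segre mappings of Baouendi, Ebenfelt and Rothschild \cite{BER}. Treating first integrals as parameters at a general point also has a precedent in CR geometry \cite{BRZ}.

A second result of \cite{Hw21}, Theorem 1.6, asserts that $\ell=1$ suffices when $H^0(A,T_A)=0$. As stated, this is false: Example \ref{e.genus2} is a counterexample with curves of genus 2. Theorem \ref{t.main} shows that some finite $\ell$ suffices in that case, and Proposition \ref{p.first} gives hypotheses under which $\ell=1$ does.

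\bigskip
Section \ref{s.integrals} constructs $Z$. Sections \ref{s.finite} and \ref{s.fields} solve the linear problem, and Section \ref{s.proof} proves Theorem \ref{t.main}. Section \ref{s.first}, which is not needed for the theorem, treats first-order neighborhoods.

\section{First integrals of a free family}\label{s.integrals}

Fix a free family $\sK$. Put $m=\dim\sK$, $n=\dim X$, $T^\rho=\Ker(\rd\rho)$ and $T^\mu=\Ker(\rd\mu)$. We identify $A_t$ with $\rho^{-1}(t)$. Two standard facts on a compact set $A$ will be used without comment. Locally defined holomorphic maps whose germs agree at the points of $A$ glue on a neighborhood of $A$. A map that is injective on $A$ and locally biholomorphic along $A$ is biholomorphic on a neighborhood of $A$.

\begin{lemma}\label{l.descent}
Let $g$ be a holomorphic map from $(A_t/\sU)_{\sO}$ to a manifold, with $\rd g(T^\mu)=0$. Then $g=g^\flat\circ\mu$ for a unique map $g^\flat$ on $(A_t/X)_{\sO}$.
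\end{lemma}

\begin{proof}
Since $\mu$ is a submersion, the germ of $g$ at each point $(t,x)$ is the pull-back of a unique germ at $x$. These germs glue, because $\mu$ maps $\rho^{-1}(t)$ homeomorphically onto $A_t$.
\end{proof}

For $u\in\sU$, let $\sD_u\subset T_{\sU,u}$ be spanned by the values of the local sections of $T^\rho$ and $T^\mu$ and of their iterated brackets. Let $\sU^o$ be the set where $\dim\sD_u$ is maximal. Brackets of the members of local frames suffice to span $\sD$, so $\sU\setminus\sU^o$ is a proper analytic subset of the connected manifold $\sU$. Hence $\rho(\sU^o)$ is connected, open and dense in $\sK$. To prove Theorem \ref{t.main} we may replace $\sK$ by this subset. Thus, until the end of that proof, {\em every fiber of $\rho$ meets $\sU^o$}. On $\sU^o$, the spaces $\sD_u$ form an involutive subbundle, whose corank we call $b$.

\begin{lemma}\label{l.integrals}
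Each $t\in\sK$ has a neighborhood $O$ for which there are submersions $\beta:O\to\C^b$ and $\pi:\mu(\rho^{-1}(O))\to\C^b$ satisfying
$$\pi\circ\mu=\beta\circ\rho \ \mbox{ on } \rho^{-1}(O), \qquad \sD=\Ker\rd(\beta\circ\rho)\ \mbox{ on } \sU^o\cap\rho^{-1}(O).$$
\end{lemma}

\begin{proof}
Near a point of $\sU^o\cap\rho^{-1}(t)$, the Frobenius theorem gives a submersion to $\C^b$ whose differential has kernel $\sD$. As $T^\rho\subset\sD$, it has the form $\beta\circ\rho$, for a submersion $\beta$ on a connected neighborhood $O$ of $t$. By the identity theorem, $\rd(\beta\circ\rho)$ kills $T^\mu$ on the whole connected manifold $\rho^{-1}(O)$. So it kills $\sD$ there, and comparing ranks gives the second equality. After shrinking $O$, Lemma \ref{l.descent} gives $\pi$, which is a submersion because $\pi\circ\mu$ is.
\end{proof}

\begin{definition}\label{d.Z}
With $\beta$ and $\pi$ as in Lemma \ref{l.integrals}, put
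$$Z=\{(t,x) : \pi(x)=\beta(t)\}\subset\sK\times X,\qquad Y_t=\pi^{-1}(\beta(t))\subset X.$$
Locally on $\sK$, the pair $(\beta,\pi)$ is unique up to a change of coordinates in $\C^b$. Hence $Z$ is well defined as a germ of submanifold along all of $\sU$. Both projections $Z\to\sK$ and $Z\to X$ are submersions, and the first has fibers $Y_t$. We write $\sJ$ for the ideal of $\sU$ in $Z$ and put $Z_i=(\sU/Z)_i$. The map $Z_i\to\sK$ is proper and flat, with fibers $(A_t/Y_t)_i$.
\end{definition}

When $b=0$, we simply have $Z=\sK\times X$ and $Y_t=X$ as germs. The reader may wish to keep this case in mind.

\section{Finiteness of formal sections}\label{s.finite}

\begin{proposition}\label{p.finite}
Fix $t\in\sK$ and write $A=A_t$, $Y=Y_t$. For every vector bundle $E$ on $(A/Y)_{\sO}$, the space of formal sections
$$\wh\Gamma(E)=\varprojlim_i H^0((A/Y)_i,E)$$
is finite-dimensional.
\end{proposition}

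\begin{proof}
Put $L=\beta^{-1}(\beta(t))$ and $\sU_L=\rho^{-1}(L)$. Then $\rho:\sU_L\to L$ and $\mu:\sU_L\to Y$ are submersions. Fix a point $u=(t,x)\in\sU^o$. Near $u$, the tangent bundle of $\sU_L$ is $\sD$.

Consider germs of holomorphic maps $e:(S,o)\to(\sU_L,u)$ with $S$ smooth. An element $\sigma\in\wh\Gamma(E)$ has a Taylor series at $x$, and so has a pull-back $(\mu e)^*\sigma$, which is a formal power series at $o$. Call $e$ {\em tame} if, for every $E$, the linear map $\sigma\mapsto(\mu e)^*\sigma$ on $\wh\Gamma(E)$ has finite rank. The inclusion of the point $u$ is tame. From any $e$ we obtain two new germs at $(o,u)$, namely the second projections
$$e_\mu:S\times_Y\sU_L\to\sU_L,\qquad e_\rho:S\times_L\sU_L\to\sU_L.$$

\smallskip
{\em Step 1. If $e$ is tame, so are $e_\mu$ and $e_\rho$.}
For $e_\mu$ this is clear, since $\mu e_\mu$ factors through $\mu e$. For $e_\rho$, choose $c$ such that no nonzero element of the finite-dimensional space $H^0(A,E|_A)$ has zero $c$-jet at $x$. The $c$-jet $j^c\sigma$ of $\sigma\in\wh\Gamma(E)$ is a formal section of the jet bundle $J^cE$. By the tameness of $e$, applied to $J^cE$, it suffices to prove that
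$$(\mu e)^*j^c\sigma=0\quad\Longrightarrow\quad(\mu e_\rho)^*\sigma=0.$$

The map $P=S\times_L\sU_L\to S$ is a proper submersion with central fiber $A$ and with the section $s\mapsto(s,e(s))$. The pull-back $\tau$ of $\sigma$ to $P$ is a formal section along the whole central fiber. Choose coordinates $(s,a)$ on $P$ centered at $(o,u)$, where $s$ comes from $S$ and the section is $a=0$. The hypothesis and the chain rule show that all derivatives of $\tau$ of order at most $c$ vanish on $a=0$. So every monomial in the Taylor series of $\tau$ has degree greater than $c$ in $a$. If $\tau\neq0$, its term of lowest order in $s$ is a nonzero element of
$$(\fm_o^p/\fm_o^{p+1})\otimes H^0(A,E|_A)$$
for some $p\ge0$, and has zero $c$-jet at $x$. This contradicts the choice of $c$.

\smallskip
{\em Step 2. Some tame germ has generic rank $\dim\sU_L$.}
Take a tame $e$ whose generic rank $r$ is as large as possible, and a point $s$ close to $o$ at which $e$ has rank $r$. A neighborhood of $s$ is mapped onto an $r$-dimensional submanifold $Q\subset\sU_L$. For $s'$ in this neighborhood, the images of $\rd e_\mu$ and $\rd e_\rho$ at $(s',e(s'))$ are $T_Q+T^\mu$ and $T_Q+T^\rho$. By Step 1 and the maximality of $r$, both are equal to $T_Q$. Thus the sections of $T^\mu$ and $T^\rho$ are tangent to $Q$, and so are their iterated brackets. Hence $\sD|_Q\subset T_Q$ and $r=\dim\sU_L$.

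\smallskip
{\em Step 3. For this $e$, the map $\sigma\mapsto(\mu e)^*\sigma$ is injective.}
As $A$ is connected, $\sigma$ is determined by its Taylor series at $x$. Suppose that a nonzero formal power series $g$ at $x\in Y$ satisfies $g\circ\mu e=0$, and take one of least order. The Jacobian matrix of $\mu e$ has generic rank $\dim Y$. By the chain rule and Cramer's rule, all first partial derivatives of $g$ also pull back to zero. Since $g$ is not constant, one of them is nonzero and of smaller order, a contradiction.

An injective linear map of finite rank has a finite-dimensional source, so the proof is complete.
\end{proof}

\begin{corollary}\label{c.functions}
For $t_0\in\sK$, every holomorphic function on $(A_{t_0}/Z)_{\sO}$ is a function of $t$ alone.
\end{corollary}

\begin{proof}
The algebra $\wh\Gamma(\sO_{Y_t})$ is a finite-dimensional integral domain, so it is $\C$. Hence the function is constant on $(A_t/Y_t)_{\sO}$ for every $t$ near $t_0$.
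\end{proof}

\section{Approximation of vector fields}\label{s.fields}

Let $\Theta\subset T_{\sK\times X}|_Z$ be the pull-back of $T_X$ to $Z$. The integer in Theorem \ref{t.main} comes from the next proposition.

\begin{proposition}\label{p.fields}
There are integers $0\le j<k$ and a dense subset $\sK'\subset\sK$ such that, for every $t_0\in\sK'$, the following statements hold for germs along $A_{t_0}$.
\begin{itemize}
\item[(a)] A section of $\Theta$ on $Z$ that vanishes on $Z_j$ is zero.
\item[(b)] A section of $\Theta$ on $Z_k$ agrees on $Z_{j+1}$ with a section of $\Theta$ on $Z$.
\end{itemize}
\end{proposition}

We use Grauert's theorem in the following form (Chapter III of \cite{BS}). The direct image of a vector bundle under a proper flat map onto a connected manifold is coherent, and outside a proper analytic subset, its fiber at a point is the space of sections of the bundle on the fiber over that point.

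\begin{proof}
Let $V_i$ be the direct image of $\Theta|_{Z_i}$ on $\sK$. Let $\sK'$ be the set of points $t$ at which all the $V_i$ and all the cokernels of the restriction maps $V_l\to V_i$, $l\geq i$, are locally free, and at which each $V_i$ has fiber $H^0((A_t/Y_t)_i,T_X)$. Its complement lies in countably many proper analytic subsets, so $\sK'$ is dense. Fix $t_0\in\sK'$ and put
$$A=A_{t_0},\qquad Y=Y_{t_0},\qquad R=\sO_{\sK,t_0},\qquad M=\varprojlim_i V_{i,t_0}.$$
The stalk $V_{i,t_0}$ consists of the germs along $A$ of sections of $\Theta$ on $Z_i$.

\smallskip
{\em Step 1. Choice of $j$ and $k$.}
The image of $V_{l,t_0}\to V_{i,t_0}$ is a direct summand of the free $R$-module $V_{i,t_0}$. It decreases with $l$, and its rank does not depend on $t_0\in\sK'$. Nested direct summands of equal rank coincide. So there is $\kappa(i)\ge i$, independent of $t_0$, such that this image is one and the same module $W_i$ for all $l\ge\kappa(i)$. The maps $W_{i+1}\to W_i$ are then surjective, and so are the maps $M=\varprojlim W_i\to W_i$.

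Since $W_i$ is a direct summand, $W_i/\fm_{t_0}W_i$ injects into $H^0((A/Y)_i,T_X)$. Its elements come from $M$, so they extend to formal sections on $Y$. Therefore
$$\operatorname{rank}W_i\le\dim\wh\Gamma(T_X|_Y)<\infty$$
by Proposition \ref{p.finite}. Let $j$ be the least index for which $\operatorname{rank}W_j$ is maximal, and put $k=\kappa(j+1)$. Both are independent of $t_0$. For $i\ge j$, the surjection $W_{i+1}\to W_i$ is an isomorphism. Thus $M\cong W_j$ is free of finite rank and injects into $V_{j,t_0}$, which proves (a). Moreover, $V_{k,t_0}$ and $M$ have the same image in $V_{j+1,t_0}$, so (b) follows from the next step.

\smallskip
{\em Step 2. $M$ has an $R$-basis of vector fields on $(A/X)_{\sO}$.}
Choose coordinates $t_1,\dots,t_m$ at $t_0$ with $\beta=(t_{p+1},\dots,t_m)$, where $p=m-b$. For $\nu\le p$, the vector fields $\partial_\nu=\partial/\partial t_\nu$ on $\sK\times X$ are tangent to $Z$, and they span the tangent spaces of the fibers of $Z\to X$. They act on sections of $\Theta$ by differentiation with $x$ fixed. This action sends $\sJ^{i+1}\Theta$ into $\sJ^i\Theta$, so it induces commuting operators on $M$ that obey the Leibniz rule.

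In a basis of $M$, the equations $\partial_1\sigma=\dots=\partial_p\sigma=0$ form an integrable linear system with coefficients in $R$. By the Frobenius theorem, with $t_{p+1},\dots,t_m$ as parameters, $M$ has a basis of solutions.

Let $\sigma$ be a solution. Vectors in $T^\mu$ are combinations of $\partial_1,\dots,\partial_p$, so by Lemma \ref{l.descent}, $\sigma|_{\sU}$ is the pull-back of a vector field $\xi$ on $(A/X)_{\sO}$. Then $\sigma-\xi$ is a solution that vanishes on $\sU$. If it were nonzero, its leading term along $\sU$ would be a nonzero homogeneous polynomial of positive degree on $N_{\sU/Z}$, with values in $\Theta$, killed by $\partial_1,\dots,\partial_p$. But these vectors span $N_{\sU/Z}$, because $\mu$ is a submersion. Hence $\sigma=\xi$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

Take $j$, $k$ and $\sK'$ from Proposition \ref{p.fields}, and put $\ell=k+1$. Let $(f,F)$ be an iso-equivalence of order $\ell$ over $\sW$. Fix $t_0\in\sW\cap\sK'$ and coordinates $t_1,\dots,t_m$ at $t_0$. We work with germs along $A=A_{t_0}$.

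\smallskip
{\em Step 1. Differentiating the iso-equivalence.}
Let $\phi:\sU_\ell|_{\sW}\to\wt X$ be $F$ followed by the projection to $\wt X$. Near each point of $A$, extend $\phi$ to a holomorphic map on an open subset of $\sK\times X$, still called $\phi$. In coordinates on $\wt X$, two such extensions agree modulo $\sI^{\ell+1}$, where $\sI$ is the ideal of $\sU$ in $\sK\times X$. We have two facts.
\begin{itemize}
\item[(i)] The partial differential $\rd_X\phi:T_X\to T_{\wt X}$ is invertible along $\sU$. Indeed, $F$ gives isomorphisms $(A_t/X)_\ell\cong(\wt A_{f(t)}/\wt X)_\ell$, and these spaces have the same Zariski tangent spaces as $X$ and $\wt X$.
\item[(ii)] The restriction $\phi|_{\sU}=\wt\mu\circ F|_{\sU}$ is a submersion.
\end{itemize}
By (i), we can define
\begin{equation}\label{e.omega}
\omega_i=-(\rd_X\phi)^{-1}\frac{\partial\phi}{\partial t_i},\qquad 1\le i\le m.
\end{equation}
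Modulo $\sI^\ell$, this does not depend on the extension. So $\omega_i$ gives a section of $\Theta$ on $Z_k$ along all of $A$. By Proposition \ref{p.fields} (b), it agrees on $Z_{j+1}$ with a section $\xi_i$ of $\Theta$ on $Z$.

For a germ of vector field $v=\sum v_i(t)\,\partial/\partial t_i$ at $t_0$, define a section of $T_{\sK\times X}|_Z$ by
$$\wh v=v+\sum_i v_i\xi_i.$$
In coordinates on $\wt X$, we have
\begin{equation}\label{e.key}
\rd\phi(\wh v)=\sum_i v_i\,\rd_X\phi(\xi_i-\omega_i)\equiv0 \mod \sJ^{j+2}.
\end{equation}
The sections $\wh v$ span a subbundle $G$ of rank $m$ with $T_{\sK\times X}|_Z=G\oplus\Theta$. By (\ref{e.key}) and (i), we have $G=\Ker(\rd\phi)$ along $\sU$.

\smallskip
{\em Step 2. $H=G\cap T_Z$ is a subbundle of corank $n$ in $T_Z$.}
The manifold $Z$ is the zero set of the submersion $h(t,x)=\pi(x)-\beta(t)$. By Corollary \ref{c.functions}, the $\C^b$-valued function $\rd h(\wh v)$ on $Z$ depends only on $t$. Thus $v\mapsto\rd h(\wh v)$ is a bundle map $T_{\sK}\to\sO_{\sK}^{\oplus b}$ near $t_0$. It is surjective: along $\sU$, we have $T_{\sU}+G=T_{\sK\times X}$ by (ii), while $\rd h$ is surjective and kills $T_{\sU}$. So its kernel $\sE\subset T_{\sK}$ is a subbundle of corank $b$. The $\wh v$ with $v$ a section of $\sE$ span $H$, which therefore has rank $m-b=\dim Z-n$.

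\smallskip
{\em Step 3. $H$ is involutive.}
Let $v,w$ be sections of $\sE$. Then $\wh v,\wh w$ are vector fields on $Z$ that project to $v,w$, so
$$\eta=[\wh v,\wh w]-\wh{[v,w]}$$
is a section of $\Theta$. By (\ref{e.key}),
$$\rd_X\phi(\eta)=\wh v\big(\rd\phi(\wh w)\big)-\wh w\big(\rd\phi(\wh v)\big)-\rd\phi\big(\wh{[v,w]}\big)\equiv0\mod\sJ^{j+1}.$$
By (i), $\eta$ vanishes on $Z_j$, and so $\eta=0$ by Proposition \ref{p.fields} (a). Hence $[\wh v,\wh w]$ lies in $G\cap T_Z=H$.

\smallskip
{\em Step 4. The space of leaves of $H$ is $\wt X$.}
Near a point of $A$, the Frobenius theorem gives a submersion $q:Z\to\C^n$ with $\Ker(\rd q)=H$. On $\sU$ we have
$$\Ker\rd(q|_{\sU})=G\cap T_{\sU}=\Ker\rd(\phi|_{\sU}).$$
So by (ii), $q|_{\sU}$ and $\phi|_{\sU}$ are locally submersions with the same fibers, and $\phi|_{\sU}=g\circ q|_{\sU}$ for a unique germ $g$, which is biholomorphic. Then $g\circ q$ is the only germ on $Z$ that extends $\phi|_{\sU}$ and is constant along $H$. By uniqueness, these germs glue to a map
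$$\Phi:(A/Z)_{\sO}\to\wt X\quad\mbox{with}\quad\Phi|_{\sU}=\phi|_{\sU},\quad\Ker(\rd\Phi)=H.$$

\smallskip
{\em Step 5. $X$ is a transversal.}
The subspaces $\sE_{t_0}$ and $\Ker(\rd_{t_0}\beta)$ of $T_{\sK,t_0}$ both have codimension $b$, so they have a common complement. Let $\gamma$ be a local section of $\beta$ through $t_0$ tangent to this complement. Define
$$\iota:(A/X)_{\sO}\to(A/Z)_{\sO},\qquad\iota(x)=(\gamma(\pi(x)),x),$$
and put $\Psi=\Phi\circ\iota$. On $A$, the map $\Psi$ is the isomorphism $A\to\wt A_{f(t_0)}$ given by $F$.

Let $w$ be a tangent vector to $X$ at a point of $A$ with $\rd\Psi(w)=0$. Then $\rd\iota(w)\in H$. Its $T_{\sK}$-component lies in $\sE_{t_0}$ and is tangent to $\gamma$, so it is zero. Thus $\rd\iota(w)\in G\cap\Theta=0$, and $w=0$. Therefore $\Psi$ is locally biholomorphic along $A$ and injective on $A$, which makes it a biholomorphic map $(A/X)_{\sO}\to(\wt A_{f(t_0)}/\wt X)_{\sO}$. \qed

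\begin{remark}
The informal Question 1.5 of \cite{Hw21}, unlike its precise form, does not mention that the isomorphisms $(A_t/X)_\ell\cong(\wt A_{f(t)}/\wt X)_\ell$ depend holomorphically on $t$. This makes no difference. The graphs of all such isomorphisms form an open subset of the relative Douady space \cite{Po} of $\sU_\ell\times_{\sK}f^*\wt\sU_\ell$ over $\sK$, which has a countable topology \cite{Fu}. If this subset maps onto $\sK$, then Sard's theorem, applied to its smooth strata, gives a holomorphic section over some open set. Such a section is an iso-equivalence of order $\ell$.
\end{remark}

\section{Iso-equivalences of order 1}\label{s.first}

In this section $\sK$ is again an arbitrary free family. When $\ell=1$, formula (\ref{e.omega}) still defines sections $\omega_i$ of $\mu^*T_X$ on $\sU$. If they vanish, no approximation is needed. Recall that $T_{\sK,t}=H^0(A_t,N_{A_t/X})$.

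\begin{proposition}\label{p.first}
Let $(f,F)$ be an iso-equivalence of order $1$ over $\sW$. Assume that one of the following holds for all $t\in\sW$.
\begin{itemize}
\item[(a)] $H^0(A_t,T_X|_{A_t})=0$.
\item[(b)] $H^0(A_t,T_{A_t})=0$, and the map that $F$ induces on sections of the normal bundles is equal to $\rd_tf$.
\end{itemize}
Then $(A_t/X)_{\sO}\cong(\wt A_{f(t)}/\wt X)_{\sO}$ for every $t\in\sW$.
\end{proposition}

\begin{proof}
In case (a), clearly $\omega_i=0$ on $\sU$. In case (b), take $w\in T_{X,x}$ such that $\partial/\partial t_i+w$ is tangent to $\sU$ at $(t,x)$. Then $w$ represents the value at $x$ of the normal field $\partial/\partial t_i$, and
$$\rd\phi(\partial/\partial t_i+w)=\rd_X\phi(w-\omega_i)$$
represents the value of the normal field $\rd f(\partial/\partial t_i)$. By assumption, $\rd_X\phi(w)$ represents the same value. So $\omega_i$ is tangent to $A_t$, and again $\omega_i=0$.

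Thus $\partial\phi/\partial t_i=0$ on $\sU$ for all $i$, and $\rd\phi$ kills $T^\mu$. By Lemma \ref{l.descent}, the submersion $\phi|_{\sU}$ descends to $(A_t/X)_{\sO}$. The resulting map is a submersion between manifolds of equal dimension that sends $A_t$ isomorphically onto $\wt A_{f(t)}$, so it is an isomorphism of germs.
\end{proof}

Theorem 1.6 of \cite{Hw21}, restated there as Theorem 3.1, claims germ-equivalence from the first half of (b) alone. Its proof compares two isomorphisms between first-order neighborhoods of fibers of $\rho$ and $\wt\rho$, by means of Lemma 3.2 of that paper. The lemma requires the two isomorphisms to cover the same map of the bases. This is the second half of (b), and it cannot be omitted.

\begin{example}\label{e.genus2}
Let $C$ be a curve of genus 2 with its double cover $g:C\to\BP^1$. The line bundle $N=g^*T_{\BP^1}\cong K_C^{\otimes2}$ is globally generated, with $h^0(N)=3$ and $h^1(N)=0$. Let $A$ be the zero section in the total space $X$ of $N$, and let $\wt A$ be the graph of $g$ in $\wt X=C\times\BP^1$. Both curves have normal bundle $N$ and carry no nonzero vector field. Their orbits under the three-dimensional groups $H^0(C,N)$ and ${\rm PGL}(2)$ are free families $\sK$ and $\wt\sK$, on which these groups act simply transitively. The actions give
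$$\sU_1\cong\sK\times(A/X)_1,\qquad\wt\sU_1\cong\wt\sK\times(\wt A/\wt X)_1.$$
The projections to $C$ identify the structure sheaves of both $(A/X)_1$ and $(\wt A/\wt X)_1$ with the square-zero extension $\sO_C\oplus N^{-1}$. So every local biholomorphic map from $\sK$ to $\wt\sK$ lifts to an iso-equivalence of order 1.

Suppose that the families were germ-equivalent. By homogeneity, $(A/X)_{\sO}\cong(\wt A/\wt X)_{\sO}$. The Euler vector field of $N$ then gives a vector field near $\wt A$ that vanishes along $\wt A$ to order exactly one. The divisor $\wt A$ is ample, being the inverse image of the diagonal under the finite map $g\times{\rm Id}:\wt X\to\BP^1\times\BP^1$. By Serre duality and Serre vanishing, $H^1(\wt X,T_{\wt X}(-r\wt A))=0$ for some $r\ge2$. Hence there is a global vector field on $\wt X$ that vanishes along $\wt A$ to order exactly one. But every global vector field on $C\times\BP^1$ comes from $\BP^1$, and since $g$ is surjective, it can vanish on $\wt A$ only if it is zero. So $\sK$ and $\wt\sK$ are not germ-equivalent.
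\end{example}

\end{document}
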